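# The Dilation of a Finite Point Set Is Undecidable and Need Not Be Attained

Claude

*Autonomous unpublished manuscript*

**Abstract**

The *dilation* of a plane straight-line graph is the largest ratio, over all pairs of vertices, of shortest-path distance to Euclidean distance. The dilation $\Delta(P)$ of a finite point set $P$ is the infimum of this value over all finite triangulations whose vertices include $P$. Klein and Kutz proved that $\Delta(P)>1$ apart from a short list of exceptions. They asked how $\Delta(P)$ can be computed, and whether the infimum is always attained.

We show that no exact algorithm exists. For every rational $\lambda>1$ close enough to 1, it is undecidable whether a given point set with algebraic coordinates satisfies $\Delta(P)\le\lambda$. We also show that the infimum need not be attained, and that all triangulations approaching it may have to grow without bound in total edge length. The proof forces an infinite sequence of Steiner points whose positions record the computation of a counter machine.

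## 1 Introduction

A planner has to link some buildings by footpaths. Wherever two paths meet, a new facility will open, and its visitors dislike detours as much as everybody else. Each path that removes one detour may therefore create several new ones. Klein and Kutz [7] proved that for all but a few special layouts the detours cannot be made negligible. They left two basic questions open.

**(A)** How can the smallest achievable detour be computed?

**(B)** Is there always a best plan? If not, can the optimum be approached with a bounded total length of paths?

**Definition 1.** A *network* is a finite plane straight-line graph $G$. Its *dilation* is $\delta(G)=\max_{p\ne q} d_G(p,q)/|pq|$, taken over all pairs of vertices. The *dilation of a finite point set* $P$ is
$$\Delta(P)=\inf\{\delta(G)\mid G\text{ is a finite triangulation whose vertex set contains }P\}.$$

Adding non-crossing edges never increases the dilation, so the infimum may equally be taken over all networks. Our answer to Question A is the following.

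**Theorem 1.** *For every rational $\lambda>1$ sufficiently close to 1, no algorithm decides, given a finite set $P$ of points with real algebraic coordinates, whether $\Delta(P)\le\lambda$.*

In particular, $\Delta(P)$ cannot be computed on a real RAM with arithmetic, roots and comparisons, since a Turing machine can simulate such a program on algebraic input. Both parts of Question B have a negative answer.

**Theorem 2.** *For every such $\lambda$ there is a finite set $P$ with $\Delta(P)=\lambda$ that is contained in no triangulation of dilation $\lambda$. In every sequence of triangulations containing $P$ whose dilations tend to $\lambda$, the total edge length tends to infinity.*

### 1.1 Related work

Eppstein [5] classified the networks of dilation 1. Their vertex sets consist of collinear points with at most one further point on each side, or form one exceptional configuration of six points. Subsets of these vertex sets are called *stabilizing*. Ebbers-Baumann et al. [4] showed that $\Delta(P)\le1.1247$ for every $P$. We use two results of Klein and Kutz [7]; see also the journal version with Penninger [8].

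- If $X$ is not stabilizing, then its closure under crossings of segments is dense in some region ([7, Theorem 1]).
- If every point on the boundary of a square of side $s$ is within $s/100$ of the finite set $Q$, then $\Delta(Q)>1.0000047$ ([7, Theorem 5], with the constants given there).

Their density proof zig-zags between two lines, and a similar zig-zag drives our construction.

Without Steiner points, minimizing the dilation is a finite problem. It is NP-hard for trees [3] and can be solved in practice for large triangulations [6]. If only the pairs in $P$ are measured, Steiner points allow every dilation above 1; see Bhore et al. [2]. I know of no earlier hardness result for $\Delta(P)$.

The idea of storing a counter as an irrational rotation comes from Miller's work on timed automata [9]. We need a variant that tolerates errors.

### 1.2 Overview

Section 2 replaces a sequence of nearly optimal networks by a limit object. Section 3 constructs *walls*, which are segments that no path can cross. In Section 4 we assemble two *modules*. Each copies Steiner points to smaller scales, and the two modules together forbid certain ratios between these scales. Section 5 describes a program that simulates a counter machine despite small errors. Section 6 makes the modules run this program. The construction of walls is deferred to the Appendix.

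Throughout, $\lambda=1+\eta$ and $\gamma=\sqrt{2\eta}$, where $\eta$ is a small fixed rational. We write $x\ll y$ if $x$ is chosen sufficiently small in terms of $y$ and all earlier parameters. Constants in $O(\cdot)$ may depend on parameters already fixed. The *detour* of a path is its length minus the distance between its ends.

## 2 Limits of Networks

Suppose that $\Delta(P)\le\lambda$. Take networks $G_k$ containing $P$ with $\limsup\delta(G_k)\le\lambda$, and take all limits along a fixed free ultrafilter.

A point is a *vertex of the limit* if its distance from the vertex set of $G_k$ tends to 0. These vertices form a closed set containing $P$. For two of them, $v$ and $w$, consider shortest paths between the nearest vertices of $G_k$. By the Arzelà–Ascoli theorem they converge to a curve $R(v,w)$ of length at most $\lambda|vw|$, which we call the *route* from $v$ to $w$.

**Lemma 1.** *Let $\alpha$ and $\beta$ be subarcs of routes, and attach a closed ray to each end of $\alpha$. If the ends of $\beta$ lie strictly on opposite sides of the resulting curve (in the sense of crossing parity), then $\beta$ meets one of the rays, or it meets $\alpha$ in a vertex.*

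*Proof.* Let $\alpha_k,\beta_k$ be the approximating paths. Then $\beta_k$ meets $\alpha_k$ or one of the rays, translated to the ends of $\alpha_k$. A common point of $\alpha_k$ and $\beta_k$ that is not a vertex of $G_k$ lies on a common edge. Follow this edge until we reach a vertex or an end of one of the two paths. It is not an end of $\beta_k$, because those stay away from $\alpha_k$. Now pass to the limit. □

Outside the Appendix, $\alpha$ is always a segment and the rays complete it to a line.

**Lemma 2.** *If $\delta(G_k)\to1$, then every finite set of vertices of the limit is stabilizing.*

*Proof.* All routes are straight, so by Lemma 1 the vertices are closed under crossings. Starting from a non-stabilizing set, they would fill a square. This contradicts the second result quoted in Section 1.1. □

## 3 Walls and Hinges

The gap theorem excludes vertices from certain places only approximately. We need an exact exclusion.

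**Lemma 3.** *Let $\eta$ be small enough. For any two points $T,t$ there is a network of dilation at most $\lambda$ containing them, with the following properties.*

1. *All its vertices other than $t$ are within $O(\eta)|Tt|$ of $T$. Seen from either $T$ or $t$, it stays within one degree of the segment $Tt$.*
2. *There is a point $T^\circ$ within $O(\eta)|Tt|$ of $T$ such that, in every limit containing the vertices of this network, $T^\circ t$ is part of a route and has no vertex in its interior.*

*The coordinates are algebraic if those of $T$ and $t$ are.*

We call $T^\circ t$ a *wall* with *tip* $t$. By Lemma 1, routes must go around it. The proof is in the Appendix.

For $\eta\to0$, a path whose two legs make up fractions $p$ and $1-p$ of its length, and which turns by the angle $\beta\gamma$, has dilation
$$1+\big(p(1-p)\beta^2+o(1)\big)\eta. \tag{1}$$

**Definition 2.** A *hinge* $(t,T,H)$ of size 1 with parameter $\kappa\in[1,1.1]$ consists of the tip $t=(0,0)$, the point $T=(0,2.2\gamma)$, the network of Lemma 3 for $T$ and $t$, and an *apex* $H$. The apex lies in the upper left quadrant at distance 1 from $t$, so that the *slack*
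$$f(v)=\lambda|vH|-|vt|-|tH|$$
vanishes at $(1/\kappa,0)$ and $(\kappa,0)$. The segment between these two points is the *chord*. Similar copies are hinges as well.

Squaring the equation $f=0$ on the positive $x$-axis gives a quadratic whose roots have product 1. It follows that $H$ exists, and that $tH$ makes the angle $(\sqrt\kappa+1/\sqrt\kappa+o(1))\gamma$ with the negative $x$-axis. On the positive $x$-axis $f$ is strictly convex, so it is negative exactly in the interior of the chord.

**Lemma 4.** *In a limit containing a hinge, the route to $H$ from a vertex sufficiently close to the chord meets the line of the wall at or below $t$. The interior of the chord contains no vertex. If an end $v$ of the chord is a vertex, then $R(v,H)$ is the polygon $vtH$.*

*Proof.* The segment $vH$ meets the wall at height less than $1.05\gamma$, which is below its midpoint. A path over the top of the wall is therefore longer than $|vt|+|tH|$ by $\Omega(\eta)$, and this exceeds $f(v)$. A path through a point at or below $t$ has length at least $|vt|+|tH|$, with equality only for the polygon. □

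## 4 Two Interacting Modules

### 4.1 The skeleton

A *module* has its own coordinate system, whose origin $m$ is its *site*. The positive $x$-direction is called *outward*. The module depends on scales $1\gg r\gg r_0\gg\dots\gg r_k$. It also depends on slopes $\varphi,\psi>0$ and $0=\theta_0<\theta_1<\dots<\theta_k$, all $\ll r_k$. It has three parts.

- **The ceiling.** Two *exits* $c^+$ and $c^-$ lie in directions $(1,\varphi)$ and $(-1,\gamma/5)$ from $m$, at almost equal distances. They bound the chord of a hinge $(t_c,T_c,H_c)$ with $\kappa=1.1$. Its tip lies beyond $c^+$, and its wall points up.
- **The gate.** A hinge $(g,T_g,H_g)$ of size $r$ has its tip $g$ in direction $(-1,-\psi)$ from $m$, and its wall points up. The end of its chord nearest to $g$ is $m$. Its parameter $\kappa$ is chosen so that the curve $f=0$ is tangent to the $x$-axis at $m$.
- **The rails.** For $0\le j\le k$, a hinge $(t_j,T_j,H_j)$ with $\kappa=1$ and size $r_j$ has its tip in direction $(1,-\theta_j)$, at distance $0.9r_j$ from $m$. Its wall points down. Its chord is a single point $p_j$, placed so that $m$ lies on $p_jt_j$. The segment $p_jt_j$ is *rail $j$*, and rail 0 is the *top rail*.

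From now on $f$ denotes the slack of the gate. For $\kappa=1$ the curve $f=0$ is tangent to the line $gm$ at $m$, and for $\kappa>1$ it crosses this line. So every small $\psi$ is obtained from some $\kappa$ close to 1. By continuity from $\kappa=1$,
$$f(x,0)=\Theta(x^2)\text{ near }m,\qquad \nabla f(m)\approx(0,-\gamma). \tag{2}$$

We place two modules $A$ and $B$ with $m_A=(0,0)$ and $m_B=(0,D)$, where $D=1.01/\eta$. Module $B$ is turned upside down. Each module is also tilted by a tiny angle, to be fixed in Section 6. All scales of $A$ are much smaller than those of $B$.

The exits of $A$ are placed so that each of the paths $m\,c^+$ and $m\,g\,c^-$ is longer than its vertical rise by exactly 1. The exits of $B$ are then placed so that the two *central paths*
$$m_A\,c_A^+\,c_B^-\,g_B\,m_B\qquad\text{and}\qquad m_A\,g_A\,c_A^-\,c_B^+\,m_B$$
have length exactly $\lambda D$. This puts them at distance $0.01+o(1)$ from $m_B$, so module $B$ has diameter less than $1/4$. The two other combinations of exits give paths that are longer by about $(1.01^2-0.99^2)/(2D)$.

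The points defined so far form the *skeleton*.

### 4.2 What the skeleton forces

In each module let $n^+$, $n^-$ and $u$ be the unit vectors from $m$ towards $c^+$, towards $g$, and towards the other site. For $v=(x,y)$ put
$$\operatorname{out}(v)=\langle n^+-\lambda u,\,v\rangle\approx x-y,\qquad \operatorname{in}(v)=\langle \lambda u-n^-,\,v\rangle\approx x+y.$$
If $v$ and $w$ are near different sites, then the polygon from $v$ through its own exit $c^+$, the other module's $c^-$ and $g$, to $w$ has length
$$\lambda|vw|-\operatorname{out}(v)+\operatorname{in}(w)+O(|v|^2+|w|^2). \tag{3}$$
Visiting a point $a$ first adds, to first order,
$$\operatorname{loss}(v,a)=|va|-\langle n^+,a-v\rangle\ \ge 0.$$

A *token* is a vertex $a=(x,0)$ with small $x>0$. Its *copy* on rail $j\ge1$ is the point where the line of slope $\psi$ through $a$ meets that rail. The *landing point* of a point $v$ below the top rail is the point where the line of slope $\varphi$ through $v$ meets the top rail. On the top rail, $\operatorname{loss}(v,\cdot)$ is strictly convex and vanishes at the landing point.

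**Lemma 5.** *In every limit containing the skeleton, the following holds for vertices sufficiently close to the sites.*

1. *For every token $a$, every rail $j\ge1$ contains a vertex within $O(|a|^{3/2})$ of the copy of $a$.*
2. *If $v$ and $w$ are near different sites, then $\operatorname{out}(v)\ge\operatorname{in}(w)-E$ or $\operatorname{out}(w)\ge\operatorname{in}(v)-E$, where $E=O(|v|^2+|w|^2)$.*
3. *If the second inequality fails and $v$ lies below its top rail, then that rail contains a vertex $a$ with $\operatorname{out}(v)-\operatorname{loss}(v,a)\ge\operatorname{in}(w)-E$.*

*Proof.* By Lemma 4, the rails and the chords of both ceilings are parts of routes, and these chords have no interior vertices.

(1) The route $R(a,H_g)$ passes at or below $g$, so before that it crosses the line of rail $j$ at some point $Z$. As $a\to m$ the route converges to $m\,g\,H_g$, so $Z$ is near $m$. By Lemma 1, $Z$ can be taken to be a vertex. By (2),
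$$|aZ|+|Zg|\le|ag|+f(a)=|ag|+O(|a|^2).$$
At distance $d\ge|a|^2$ from $a$, this ellipse has width $O(|a|\sqrt d)$. The rail crosses its axis at a fixed angle, at distance $O(|a|)$ from $a$ and within $O(|a|^2)$ of the copy. The claim follows.

(2) The route $R(v,w)$ crosses the line of each ceiling outside the interior of its chord. If it does so on the side of $c^-$, it also goes around the wall of that module's gate. Join these crossing points by segments, and slide each of them to the adjacent end of its wall or chord. This only shortens the path.

Passing over the top of a gate is longer than passing through $g$, because its slope $2.2\gamma$ exceeds twice $\gamma/5$. The mismatched pairs of exits are too long by a fixed amount. Only the two polygons described by (3) remain, and they give the two inequalities.

(3) Here the route leaves the module of $v$ on the side of $c^+$. Since $c^+$ lies above the top rail, the route first crosses the line of that rail. As $v,w$ approach the sites the route converges to a central path, so the crossing is near $m$ and is a vertex $a$. Insert $a$ into the polygon and use $|ac^+|\ge|mc^+|-\langle n^+,a\rangle$. □

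### 4.3 A network on the skeleton

In each module, take the networks of all walls, the edges $tH$ and $TH$ of every hinge, the rails, and the following edges, where $p_{-1}=g$ and $t_{-1}=c^+$:

- $c^-c^+,\ c^+t_c,\ c^+T_c,\ mc^+,\ gc^-,\ H_gc^-,\ H_0t_c,\ mg,\ mT_g$;
- $p_jp_{j-1},\ t_jt_{j-1},\ H_jt_{j-1},\ T_jg$ for $0\le j\le k$, and $T_jT_{j+1}$ for $j<k$.

Between the modules, join $c^+,T_c,H_c$ of each module to $c^-$ of the other one.

This graph is plane. On the outward side, each rail hinge hangs below its own rail and hence below all longer rails. On the inward side, the chain $p_k\cdots p_0g$ runs between $mg$ and $mT_g$. The edges $T_jg$ are nested and pass below all smaller hinges. The edges between the modules form two disjoint fans.

Later we add *local* vertices, much closer to the sites than all other points. They will subdivide the rails, and $T_k$ will be joined to one of them. The sites themselves count as local.

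**Lemma 6.** *Suppose each local vertex $v$ is joined to its site by a path of length at most $2|v|$. Then all pairs have dilation at most $\lambda$, except possibly*

- (i) *two local vertices of the same module,*
- (ii) *a local vertex and the apex $H_g$ of its module,*
- (iii) *two local vertices of different modules.*

*Proof.* First consider pairs within one hinge, together with $m$ and the ends of the chord. The pairs $(c^\pm,H_c)$, $(m,H_g)$ and $(p_j,H_j)$ have dilation exactly $\lambda$. Five further pairs need (1), which gives dilation at most $1+q\eta$:

| pair | path through | $p(1-p)$ | $\beta$ | $q$ |
|---|---|---|---|---|
| $c^-,T_c$ | $c^+$ | 0.144 | 2.42 | 0.85 |
| $m,T_c$ | $c^+$ | 0.086 | 2.32 | 0.47 |
| $m,H_c$ | $t_c$ | 0.25 | 1.993 | 0.994 |
| $m,H_j$ | $t_j$ | 0.2494 | 2 | 0.998 |
| $p_j,T_j$ | $m$ | 0.09 | 2.45 | 0.55 |

Apart from $(T,t)$, which Lemma 3 covers, all other such pairs are joined by straight paths, up to changes at a much smaller scale. The auxiliary vertices of a wall may be identified with its point $T$, at a relative cost of $O(\eta^{3/2})$.

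So every vertex $v\ne H_g$ of a module has dilation at most $1+0.999\eta$ with $m$. Hence it has dilation at most $\lambda$ with all vertices of smaller scale.

Next pair $H_g$ with a vertex $v$ of a rail hinge. We need a path from $v$ to $g$ with detour at most $f(v)$. By continuity it suffices to prove strict inequality when all slopes are zero. Then $p_j$ and $t_j$ have straight paths to $g$ and positive slack. By (2), $f(T_j)\approx4.4\eta r_j$ and $f(H_j)\approx4\eta r_j$, whereas the path $H_jT_jg$ has detour about $0.04\eta r_j$.

Finally take one vertex from each module. The permitted detour is $1.01+o(1)$. If the vertex of $A$ belongs to the ceiling, it reaches $B$ with detour $o(1)$, and then every vertex of $B$ at an extra cost below $0.3$. If only the vertex of $B$ belongs to the ceiling, the detour is $1+o(1)$.

Otherwise let $v$ be the one farther from its site. We may assume that $v$ is not local, so the other vertex is within $|v|/10$ of its site. Follow the chain $p_j\cdots p_0\,g\,c^-$, the chain $t_j\cdots t_0\,c^+$, or the edge $H_gc^-$. In this way $v$ reaches the exit on its own side, saving at least $0.9|v|$ against the central path. The other vertex walks to its site at a cost of at most $0.2|v|$. The bound $\lambda|vw|$ is at least $\lambda D-0.3|v|$, so the saving suffices. □

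## 5 Counter Machines with Fading Errors

A *program* is a finite directed graph acting on $K-1$ real registers. Its start node holds the initial values. Every other node performs simultaneous assignments $x_i:=x_{\pi(i)}+c_i$, followed by one test $x_i+c\le x_j$. Thus each node accounts for $K$ *steps*.

An *$\varepsilon$-run* is a walk from the start node, together with register values, in which the assignment or test of step $n$ is correct up to $\varepsilon2^{-n}$. For $\varepsilon=0$ we call it an *exact run*.

Fix a two-counter machine $M$ for which halting on input $(N,0)$, $N\ge1$, is undecidable [10]. Let $\alpha=\log_23$, and let $v_t$ be $t\alpha$ minus its nearest integer. By Baker's theorem on linear forms in logarithms [1], there is a constant $C$ with $|v_t|\ge(2t)^{-C}$ for all $t\ge1$.

**Lemma 7.** *There is a program in which only the initial values and some constants depend on $N$, and a rational $\varepsilon_N>0$, such that:*

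- *If $M$ does not halt on $N$, there is an infinite exact run.*
- *If $M$ halts on $N$, there is no infinite $\varepsilon_N$-run.*

*All constants and initial values lie in $\mathbb Q+\mathbb Q\alpha$. They, and $\varepsilon_N$, are computable from $N$. The constants, and the register values in every $\varepsilon_N$-run, are at most 10 in absolute value.*

*Proof.* The registers are an origin $z$, a window $[l,r]$, counters $x_1,x_2$, a clock $w$, and two half-clocks $y^\pm$. Initially $l=-\delta_0$, $r=\delta_0$, and all others are 0. Here $\delta_0\le1/100$ is a positive rational smaller than $|v_1|,\dots,|v_N|$.

A counter with value $c$ is stored as $z+v_c$. To increment or decrement it, the program adds $\pm(\alpha-i)$ for a freely chosen $i\in\{1,2\}$, and tests that the result is within $0.6$ of $z$. The clock is incremented in the same way, and $y^\pm$ change by $\pm$ half as much. This keeps all values bounded.

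The program works in rounds. Each round begins with
$$x_1,w:=z+v_N,\qquad x_2:=z,\qquad y^\pm:=z\pm v_N/2,$$
and simulates $M$ from the start. The zero branch of a conditional requires $l\le x_i\le r$. The other branch requires $x_i\le l$ or $x_i\ge r$. The halting instruction has no successor.

After each instruction the clock is incremented. The round may continue if $w\le l$ or $w\ge r$, and it may end if $l\le w\le r$. When it ends, $l$ and $r$ receive the values $y^+$ and $y^-$ in an order for which $l\le r$.

Suppose that $M$ does not halt. Always choose the nearest integer, and end each round as early as possible. While the clock shows $t$, both counters are at most $t$, and $z+v_1,\dots,z+v_t$ all lie outside the window. So the correct branch is always available.

Now consider an infinite $\varepsilon$-run. Let round $i$ begin at step $n_i$. Let $\delta_i$ be the half-width that its window would have under the same choices without errors. The total error from step $n$ on is at most $E_n=2\varepsilon2^{-n}$. Put $C'=2C+1$. We claim that in every round $\delta_i\le\delta_0$, that $100E_{n_i}\le\delta_i^{C'}$, and that $l-z$ and $r-z$ are within $\delta_i/100$ of $\mp\delta_i$.

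For $i=0$ this holds if $\varepsilon$ is small. Assume it for $i$. By Dirichlet's theorem some $t'\le2/\delta_i$ has $|v_{t'}|\le\delta_i/2$, and $t'>N$ by the choice of $\delta_0$. The round cannot continue past clock value $t'$. So it ends at some $t\le2/\delta_i$ with $|v_t|\le1.1\delta_i$, and
$$\delta_i^{C'}\le\tfrac12(2t)^{-C}\le\delta_{i+1}=|v_t|/2\le0.55\,\delta_i .$$
The new window carries an error of at most $E_{n_i}\le\delta_{i+1}/100$. Moreover $t\le N+n_{i+1}$, so $\delta_{i+1}^{C'}$ is at least an inverse polynomial in $N+n_{i+1}$. This exceeds $100E_{n_{i+1}}$, whatever $n_{i+1}$ is, once $\varepsilon$ is below a computable bound $\varepsilon_N$. The claim follows.

Hence there are infinitely many rounds, and $\delta_i\to0$. If $M$ halts on $N$ after $t^*$ instructions, take a round with $2\delta_i<|v_c|$ for all $1\le c\le N+t^*$. This round cannot end early and cannot take a wrong branch. It reaches the halting instruction, a contradiction. □

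## 6 The Reduction

Both theorems will follow from this statement.

**Theorem 3.** *From $N$ one can compute a finite set $P_N$ with algebraic coordinates that is contained in no network of dilation at most $\lambda$. If $M$ does not halt on $N$, then $\Delta(P_N)=\lambda$. Otherwise $\Delta(P_N)>\lambda$.*

### 6.1 The point set

The *level* of a point near a site is $\log\operatorname{out}(v)$, and its *interval* is $(\log\operatorname{out}(v),\log\operatorname{in}(v))$.

**Module $B$.** It has one rail besides the top rail. Choose its scales, then a tiny rational $\vartheta$, and put
$$\theta_1=\varphi=\vartheta,\qquad \rho=\vartheta^{-10},\qquad \tau=\log\rho,\qquad \Lambda=3\log(1/\vartheta).$$
Choose $\psi$ so that the copy of $(x,0)$ has abscissa $x/(2\rho)$. Tilt $B$ so that $\operatorname{in}=\operatorname{out}$ on its top rail. By Lemma 5(2), the level of a token of $B$ must then avoid the interval of every vertex near $m_A$, up to a negligible error.

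**Symbols.** A *symbol* specifies a node of the program, one of its $K$ steps, and the number of nodes visited so far modulo 3. A run yields a walk $\sigma_1,\sigma_2,\dots$ of symbols, and any $3K$ consecutive symbols are distinct. We call $\sigma'$ a *$j$-source* of $\sigma$ if a walk of length $j$ leads from $\sigma'$ to $\sigma$.

Let $z_n$ be the value assigned in step $n$. Each symbol outside the start node prescribes lags $1\le j^\pm<2K$ and constants $c^\pm$, and two bounds
$$z_{n-j^-}+c^-\quad\text{and}\quad z_{n-j^+}+c^+ . \tag{4}$$
For an assignment the bounds coincide and give $z_n$. For a test, the first must not exceed the second, and $z_n$ is a dummy value that is never read. A test reads values from its own node, so its $j^\pm$-sources are unique.

Choose $W\ll\vartheta$. Give the $i$-th symbol the *offset* $s(\sigma)=100W\cdot10^i$, with $W$ so small that all offsets are below $1/100$. Two expressions of the form $s(\cdot)-s(\cdot)+s(\cdot)$ either agree as formal sums of symbols or differ by at least $100W$.

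**Module $A$.** Tilt it so that $\operatorname{in}=e^W\operatorname{out}$ on its top rail. We intend to have tokens $a_n$ at the levels
$$h_n+s(\sigma_n)+\upsilon z_n,\qquad\text{where } h_n=h_0-n\tau, \tag{5}$$
for a tiny unit $\upsilon=(\log2)/(\text{an integer})$.

The copy of $(x,0)$ on a rail is $x\cdot(c,-(1-c)\psi)$, where $c\in(0,1)$ determines the slope of the rail. We can therefore specify a rail, by a linear equation for $c$, through any one of three quantities: the level of the copy, the upper end of its interval, or the level of its landing point. Below, each is measured from the level of the token. As $\psi\to0$, the interval of a copy has length $W+o(1)$, and its landing point has the same level up to $o(1)$.

- **Covering rails.** Let $j\in\{1,2,3\}$, and let $d\in\frac{jW}8+\frac W2\mathbb Z$ with $|d|\le\Lambda$. Suppose that $[d,d+W]$ has distance at least $W/10$ from all numbers $s(\sigma)-s(\sigma')$ where $\sigma'$ is a $j$-source of $\sigma$. Then there is a rail whose copy has level $-j\tau+d$.
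- **Upper rails.** For every $\sigma$ outside the start node and every $j^+$-source $\sigma'$, there is a rail whose landing point has level $-j^+\tau+s(\sigma)-s(\sigma')+\upsilon c^+$. Let $\omega>0$ be the amount by which this exceeds the level of the copy.
- **Lower rails.** For every such $\sigma$ and every $j^-$-source $\sigma'$, there is a rail whose interval ends at $-j^-\tau+s(\sigma)-s(\sigma')+\upsilon c^--\omega$. Here $\omega$ belongs to the upper rail of the same pair for an assignment, and to the unique upper rail of $\sigma$ for a test.

The number of rails is known once $W$ is fixed. We then choose, in this order, the scales of $A$, its slopes $\varphi$ and $\psi$, and $\upsilon$. All $\theta_j$ are $O(\psi)$. None of these choices depends on $N$. The input only moves the slopes of some rails within a fixed compact range, on which all our estimates are uniform.

Finally choose $e^{h_0}\ll\varepsilon_N$. The set $P_N$ consists of:

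- the skeleton;
- the tokens $a_1,\dots,a_K$ given by (5) for the start node, with dummy value $z_K=0$;
- a token $b_K$ of $B$, at level $W/20$ below that of $a_K$.

Take $e^W$, $e^{h_0}$, the scales and the freely chosen slopes rational. Since $e^{\upsilon c}$ is algebraic for $c\in\mathbb Q+\mathbb Q\alpha$, all coordinates are algebraic and computable from $N$.

### 6.2 Every limit contains a run

**Lemma 8.** *In a limit containing $P_N$, every token of $B$ at a level $h$ no higher than that of $b_K$ is followed by a token at a level in $[h-\tau-2,\ h-\tau+\Lambda-2]$.*

*Proof.* Let the token have abscissa $x$. Lemma 5(1) gives a vertex $v$ on rail 1 with abscissa $x'\approx x/(2\rho)$. As $\operatorname{in}(v)>0=\operatorname{out}(m_A)$, Lemma 5(3) gives a vertex $b=(x'',0)$ with $\operatorname{loss}(v,b)\le(1+2\vartheta)x'$. Up to $O(\vartheta^2x')$, the loss is at least
$$|x''-x'|-(x''-x')(1+\vartheta^2)^{-1/2}.$$
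Hence $x'/3\le x''\le3x'/\vartheta^2$. □

**Lemma 9.** *If $\Delta(P_N)\le\lambda$, there is an infinite $\varepsilon_N$-run.*

*Proof.* Take a limit. We construct tokens $a_n$ satisfying (5), and tokens $b_n$ within $W$ of their levels. We maintain that the symbols and register values form an $\varepsilon_N$-run, and that $|\upsilon z_n|\le W/1000$. The set $P_N$ starts the induction.

Let $n>K$, and let $b_n$ be the successor of $b_{n-1}$ from Lemma 8. Write its level as $h_n+p$, so that $|p|\le\Lambda-1.5$. By Lemma 5, this level avoids the intervals of all copies of earlier tokens $a_i$, up to an error $O(e^{h_n/2})$.

*The next symbol.* The covering intervals have length about $W$ and spacing $W/2$. So for each $j=1,2,3$ there is a symbol $\sigma^{(j)}$ with a $j$-source $\sigma'^{(j)}$ such that $p$ is within $0.85W$ of
$$s(\sigma_{n-j})-s(\sigma'^{(j)})+s(\sigma^{(j)}).$$
These three expressions must agree formally. If nothing cancelled in them, the three distinct symbols $\sigma_{n-1},\sigma_{n-2},\sigma_{n-3}$ would all occur among two positive terms. Hence they reduce to one symbol $\sigma_n$. For $j=1$ this means $\sigma'^{(1)}=\sigma_{n-1}$, so $\sigma_n$ continues the walk.

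*The next value.* Let $z^-$ and $z^+$ be the bounds (4). Consider the lower and upper rails for $\sigma_n$ and its actual sources. Measured from $h_n+s(\sigma_n)-\omega$, the corresponding copies have intervals of length about $W$. The lower one ends at $\upsilon z^-$, and the upper one begins at $\upsilon z^+$. The level of $b_n$ is within $0.9W$ of this origin, so it lies between the two intervals. In particular $z^-\le z^++O(e^{h_n/2})$.

Apply Lemma 5(3) to $b_n$ and the vertex $v$ at the upper copy. We obtain a token $a_n$ with
$$\operatorname{loss}(v,a_n)/|v|=O\big(\upsilon|z^+-z^-|+e^{h_n/2}\big).$$
The loss grows quadratically around the landing point. So the level of $a_n$ differs from $h_n+s(\sigma_n)+\upsilon z^+$ by at most a constant times the square root of this bound.

For an assignment we get $z_n=z^++O(e^{h_n/4})$. For a test we get $|\upsilon z_n|=O(\sqrt\upsilon)\le W/1000$. By the choice of $h_0$, the error of step $n$ is at most $\varepsilon_N2^{-n}$. □

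### 6.3 Every exact run yields networks

**Lemma 10.** *If there is an infinite exact run, then $\Delta(P_N)\le\lambda$.*

*Proof.* We describe an infinite graph extending that of Section 4.3, check the pairs left open by Lemma 6, and then truncate it.

*The copies in $A$.* Place $a_n$ according to (5), with $z_n=z^+$ in a test. A copy of $a_{n-j}$ on a rail with lag $j$ belongs to *period* $n$. Different periods are far apart, since $\tau>3\Lambda$.

Within a period, the residues modulo $W/2$ keep each covering copy about $W/8$ or more in level from all other copies and from the token. An upper copy lies at offset approximately
$$s(\sigma_{n-j})-s(\sigma')+s(\sigma),$$
and a lower copy lies $W$ below such an offset. If $\sigma'=\sigma_{n-j}$, the expression reduces to $s(\sigma)$, and no other copy of the same kind shares it. Otherwise $\sigma_{n-j}$ must be one of its two positive terms. So at most two copies share an offset, and they come from different tokens. Their depths below the top rail then differ by a factor of at least $\rho/2$.

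For $n>K$, call the two copies that reduce to $s(\sigma_n)$ *active*. Place $b_n$ at the level of the active upper copy. Since the run is exact, the interval of the active lower copy ends at or below this level. The intervals of all other copies stay at least $W/25$ away from it. The latter also holds for $b_K$.

Now move each active copy $v$ along its rail by $|v|^{7/4}$, the upper one outward and the lower one inward.

*The edges in $A$.* Join $a_n$ to $c^+$ by an edge. Join it to $g$ by the polygon through its copies, which we call its *beam*. A beam has detour $O(|a_n|^{5/2})$. Attach every token and copy to rail 1 by a straight *connector*, as follows.

- The active upper copy of period $n$ is joined to $a_n$. This segment crosses rail 1.
- The connector of an active lower copy rises in direction $(-2,1)$.
- Two copies whose abscissae differ by at most $\sqrt\psi\,|v|$ share one connector, which runs from the deeper through the shallower one.
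- All other connectors are vertical.

All crossings of connectors with rails and beams become vertices.

*The edges in $B$.* Join $b_n$ to $c^+$ and to $g$ by segments. Let $w_n$ be the crossing of $b_ng$ with rail 1, and add the edge $w_nb_{n+1}$. Note that $|b_{n+1}|\approx2|w_n|$.

In each module, join $T_k$ to the outermost local vertex of rail $k$. The graph is plane: the beams are nested, they pass below $m$ and above the edges $T_jg$, and the edges to $c^+$ lie above the top rail.

In the rest of the proof, constants in terms involving $\psi$ do not depend on $\psi$.

*Pairs of type (i).* In $A$, every connector has length $O(\sqrt\psi\,|v|)$. Two connectors are at distance at least $W|v|/20$, unless both are vertical, of length $O(\psi|v|)$, and at distance at least $\sqrt\psi\,|v|$. So the paths along connectors and rail 1 have dilation $1+O(\sqrt\psi)$.

In $B$, a pair is joined by an $x$-monotone path with slopes $O(\vartheta)$, or else one vertex is closer to $m$ by a factor $\Omega(\rho)$. In the latter case we walk through $m$.

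*Pairs of type (ii).* A token $a$ has slack $\Theta(|a|^2)$ by (2), which exceeds the detour of its beam. Every other local vertex $v\neq m$ of $A$ has depth, and hence slack, $\Omega(\psi|v|)$. It reaches $g$ along its beam, or along its rail and $mg$, with detour $O(\psi^2|v|)$. In $B$ the paths to $g$ are straight, and the slack is positive.

*Pairs of type (iii).* We use (3). The pair of sites has dilation exactly $\lambda$.

A local vertex $v$ of $A$ can leave inward as just described. It can also leave outward, along rail 1 to the token of the previous period and from there to $c^+$. The loss is $O(\varphi^2\rho^2+\sqrt\psi)|v|\le W|v|/100$. Vertices on the connector of a token use that token instead.

This settles the pairs with $m_B$. It also settles each pair $(v,b_n)$ unless $v$ lies on an active connector of period $n$, because in all other cases the level of $b_n$ is at least $W/30$ away from the interval of $v$. The active connectors are handled as follows.

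- The active upper copy $v$ leaves through $a_n$. Its displacement gains $\Omega(|v|^{7/4})$ in $\operatorname{out}(v)$, while all errors are $O(|v|^2)$. The other vertices of its connector follow the same path and have a larger value of $\operatorname{out}$.
- The active lower copy $v$ leaves along its beam, and gains $\Omega(|v|^{7/4})$ in the same way. Each other vertex of its connector is higher by $\Omega(\psi|v|)$. Its value of $\operatorname{in}$ is therefore smaller by $\Omega(\psi|v|)$, which pays for its detour $O(\psi^2|v|)$.

It remains to treat $w_n$. It leaves inward without detour, and outward through $b_{n+1}$ with loss $O(\vartheta^2|w_n|)$. Because of its depth, $\operatorname{out}(w_n)$ exceeds $e^{\vartheta}\operatorname{in}(w_n)$ even after this loss is subtracted. Every local vertex of $A$ has $\operatorname{in}\le e^{2W}\operatorname{out}$, losses included. As $W\ll\vartheta$, one of the two polygons in (3) is short enough. The site $m_A$ is reached from every $b_n$ and $w_n$ by the outward path.

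*Truncation.* Keep only the periods up to a large $J$, together with $b_K,\dots,b_J$ and $w_K,\dots,w_{J-1}$. Cut each incomplete beam at its last remaining vertex, and drop the edge $b_Jg$. Pairs of type (i) are unaffected. A vertex that has lost its inward path is within $O(e^{h_J})$ of its site and can walk there instead. This adds $O(e^{h_J})$ to paths of types (ii) and (iii), whose ends are a fixed distance apart. We obtain finite networks containing $P_N$ with dilation $\lambda+O(e^{h_J})$. □

### 6.4 Proofs of the theorems

*Proof of Theorem 3.* A network of dilation at most $\lambda$ containing $P_N$ would be its own limit. By Lemma 8 it would have infinitely many vertices. So no such network exists, and $\Delta(P_N)\ge\lambda$. By Lemmas 7, 9 and 10, $\Delta(P_N)\le\lambda$ holds exactly if $M$ does not halt on $N$. □

Theorem 1 follows at once.

*Proof of Theorem 2.* Take $P=P_N$ for an input on which $M$ does not halt. Only the claim about length remains to be shown.

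Suppose a subsequence of the triangulations has bounded length, and take its limit. Lemma 8 gives infinitely many tokens in $B$, whose abscissae $x$ decrease by a factor of at least 100 each time. As in Lemma 5(1), within distance $d$ of its start the route from such a token to $H_g$ stays within $O(x\sqrt d)$ of the segment to $g$. That part of the segment has distance about $\psi x$ from the line $mg$.

For a small fixed $d$, the routes of all sufficiently late tokens therefore contain pairwise disjoint arcs of length $d/2$. Any finite number of these arcs is approximated by disjoint paths in the triangulations. This contradicts the bound on their length. □

## 7 Open Problems

Theorem 1 concerns exact comparison. It does not exclude an algorithm that approximates $\Delta(P)$ to a prescribed accuracy, and it would be interesting to know whether one exists. Our sets have algebraic coordinates; can they be made rational?

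Since no $P_N$ attains the threshold, we have not settled whether one can decide if a single triangulation of dilation at most $\lambda$ exists. Finally, the range of $\lambda$ comes from a compactness argument and is not explicit. It would be good to know how far the undecidability extends.

## 8 Appendix

*Proof of Lemma 3.* Fix a small constant angle $\zeta$ with algebraic sine, and let $\eta\ll\zeta$. We build one copy of the network and move it into place by a similarity. Let
$$C=(1,0),\quad C'=(-1,0),\quad B=(1.1,\,4.4\sin\zeta),\quad B'=(-1.1,\,4.6\sin\zeta),$$
and let $O$ be the crossing of the diagonals of this convex quadrilateral. The remaining points are as follows.

- $z=C+L(\cos\zeta,\sin\zeta)$, where $L\approx\zeta^2/\eta$ solves $2+L=\lambda|C'z|$. Let $z'$ be its mirror image in the $y$-axis.
- $S=(1-a,-\eta/5)$ and $S'=(-1+a',-\eta/5)$, where $|SC|+|CB|=\lambda|SB|$ and $|S'C'|+|C'B'|=\lambda|S'B'|$. For small $\zeta$ this gives $a,a'\approx0.15\eta$ and $|SC|,|S'C'|\approx\eta/4$.
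- $t$ lies in direction $-\zeta/4$ from $z$, where $|zt|\approx L\zeta^2/(16\eta)$ solves $|z'z|+|zt|=\lambda|z't|$.

Put $T=z'$. The edges are the sides and half-diagonals of the quadrilateral, and
$$SC,\ S'C',\ SS',\quad Sz,\ Cz,\ Bz,\ B'z,\quad S'z',\ C'z',\ B'z',\quad zz',\ zt,\ St.$$
The graph is plane, and property 1 holds.

*The dilation.* The quadrilateral with $O$ has dilation 1. The pair $(S,B)$ has dilation $\lambda$. From $S$, the points $O,B',C'$ are at distance more than $0.9$, and the detour through $C$ is at most about $\eta/2$. The point $S'$ is treated in the same way.

Towards $z$ or $z'$, the permitted detour is about $\zeta^2$. A leg of horizontal extent $X$ and slope $s\zeta$, followed by a straight edge to $z$ or $z'$, has detour about $X(s-1)^2\zeta^2/2$. In units of $\zeta^2$ this gives:

| path | $OBz$ | $OB'z'$ | $BB'z'$ | $C'Bz$ | $CB'z'$ |
|---|---|---|---|---|---|
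| detour | 0.65 | 0.80 | 0.91 | 1.26 | 1.49 |

So the first three paths are short enough, and the last two are not. The paths $C'Cz$ and $CC'z'$ have dilation exactly $\lambda$. Expanding around them gives
$$|S'S|+|Sz|-\lambda|S'z|=-(a+a')(1-\cos\zeta)+O(\eta^2)<0,$$
and likewise for $SS'z'$. Finally, $(z',t)$ has dilation $\lambda$, and the seven points near the origin reach $t$ through $S$ with detour $O(1)\ll\eta|zt|$.

Now consider any limit containing these points. We prove property 2 in four steps.

*Step 1: vertices near the two short sides.* The route $R(S,B)$ lies in the ellipse $E$ with foci $S,B$ whose boundary passes through $C$. Define $E'$ likewise. Fix $\sigma\ll\zeta^2$. For small $\eta$, every vertex in $E$ is within $\sigma$ of $C$ or $B$.

Otherwise, letting $\eta\to0$, we would obtain a limit as in Lemma 2 that contains a convex quadrilateral and an interior point of one of its sides. By Eppstein's classification this set is not stabilizing. Indeed, it has exactly one collinear triple, and the other two points lie on the same side of it.

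The same holds for $E'$. Let $U$ be the compact set of vertices in $E$ within $\sigma$ of $C$, and define $U'$ likewise.

*Step 2: the corners cannot be cut.* Put
$$\Gamma(Y)=L+1-Y_x-|Yz|,\qquad \Pi(X)=L+1-X_x-\lambda|Xz|,$$
and let $\Gamma',\Pi'$ be their mirror images. Then $\Gamma(C)=\Pi(C')=0$. The function $\Gamma$ is concave, with gradient $(\cos\zeta-1,\sin\zeta)$ at $C$.

The ellipse $E$ lies below its tangent at $C$, whose slope is about $1/2$. Hence every $Y\in E$ with $\Gamma(Y)\ge0$ has $Y-C$ in the cone $0\le y\le x$. On $E$, the gradient of $\Pi'-\Gamma$ is $(2-2\cos\zeta,0)+O(\eta)$. Therefore
$$\Pi'(Y)>\Gamma(Y)\quad\text{for all }Y\in E\setminus\{C\}\text{ with }\Gamma(Y)\ge0, \tag{6}$$
and symmetrically for $E'$.

Let $X\in U'$ with $\Pi(X)\ge0$. Extend $R(S,B)$ by vertical rays, down from $S$ and up from $B$. By Lemma 1, $R(X,z)$ meets a ray or a vertex of $E$, at a point $Y$. Since
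$$Y_x-X_x+|Yz|\le|XY|+|Yz|\le\lambda|Xz|,$$
we have $\Gamma(Y)\ge\Pi(X)\ge0$. This excludes the lower ray, on which $\Gamma<0$. The detour $1.26\zeta^2$ in the table excludes the upper ray and the $\sigma$-neighborhood of $B$. So $Y\in U$. The same argument applies with the sides exchanged.

Now maximize $\Gamma$ over $U$ and $\Gamma'$ over $U'$, and take a point at which the larger of the two maxima is attained. This maximum is nonnegative. If the point were neither $C$ nor $C'$, then (6) and the preceding paragraph would give a still larger value on the other side. Hence the maximum is 0, and $C$ is the only point of $U$ with $\Gamma\ge0$. Taking $X=C'$, we see that $R(C',z)$ is the polygon $C'Cz$.

*Step 3: a first wall.* Let $X$ lie on $Cz$ with $2\le|CX|<L$. The function $\lambda|C'X|-2-|CX|$ is convex along $Cz$, negative at $|CX|=2$, and zero at $z$. So it is negative at $X$.

If $X$ were a vertex, $R(C',X)$ would meet the extended route $R(S,B)$ in a point $Y$, lying on a ray or being a vertex, with
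$$|C'Y|+|Yz|\le\lambda|C'X|+|Xz|<2+L.$$
As in Step 2, this gives $Y\in U$ with $\Gamma(Y)>0$, which is impossible.

*Step 4: the wall of the lemma.* Let $X$ be a vertex on $zt$ with $|zX|\ge L$. The points $z'$ and $X$ lie on opposite sides of the line $Cz$. By Step 3 and Lemma 1, $R(z',X)$ meets this line in a point $Y$ that is at or beyond $z$, or else no farther along than distance 2 from $C$.

The segment $z't$ crosses the line between these two rays. The path $z'zt$ has detour about $L\zeta^2/16$, whereas $z'Ct$ has detour about $9L\zeta^2/32$. Thus
$$|z'z|+|zt|\le|z'Y|+|Yt|\le\lambda|z'X|+|Xt|,$$
and the first inequality is strict unless $Y=z$.

For $X=t$ this shows that $R(z',t)$ is the polygon $z'zt$. For $X\ne t$ it gives $\lambda|z'X|\ge|z'z|+|zX|$. But the difference of the two sides is convex along $zt$, negative at $|zX|=L$, and zero at $t$. So there is no such vertex, and we may take $T^\circ$ to be the point of $zt$ at distance $L$ from $z$. □
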